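\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[From Schlesinger to matrix Painlev\'e]{Reductions from Schlesinger Transformations of Arbitrary Rank to Matrix Difference Painlev\'e Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Difference Painlev\'e equations, Schlesinger transformations, matrix equations}
\subjclass[2020]{34M55, 34M56, 14E07}

\begin{abstract}
For every $n\ge1$ we reduce Schlesinger transformations of Fuchsian systems of sizes $3n$, $4n$ and $6n$ to explicit equations for two $n\times n$ matrices. For $n=1$ these are the standard difference Painlev\'e equations with symmetry $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$. Each equation preserves the conjugacy class of an explicit twisted commutator. Fixing this class gives difference Painlev\'e systems of every even dimension, among them those for three of the four-dimensional spectral types with three poles.
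\end{abstract}

\maketitle

\section{Introduction}

The Painlev\'e equations describe deformations of linear differential equations that keep the monodromy fixed. Besides moving the poles, one can shift the characteristic indices by integers. These shifts are the Schlesinger transformations \cite{JM}, and they lead to difference equations. In Sakai's classification \cite{Sak1} three difference equations do not arise from symmetries of differential Painlev\'e equations. They are d-$P(A_2^{(1)*})$, d-$P(A_1^{(1)*})$ and d-$P(A_0^{(1)**})$, with symmetry $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$. Sakai asked for the linear problems behind them \cite{Sak2}.

Boalch \cite{Boa} found the Fuchsian systems, of spectral types $(111,111,111)$, $(22,1111,1111)$ and $(33,222,111111)$. Dzhamay, Sakai and Takenawa \cite{DST} obtained evolution equations for Schlesinger transformations of rank one. Dzhamay and Takenawa \cite{DT1} extended them to rank two and, using computer algebra, reduced the first two spectral types to the standard equations; see also \cite{DT2}. They left arbitrary rank and the $E_8^{(1)}$ case for later. Matsumoto \cite{Mat1,Mat2} has since identified all three moduli spaces with Sakai's spaces of initial conditions and realized their Weyl group symmetries. All of these reductions have a two-dimensional phase space.

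Less is known in higher dimension. Oshima's list of spectral types with four accessory parameters contains nine types with three poles. Kawakami \cite{Kaw1} found their degeneration scheme and computed the difference equation for $(211,1111,1111)$. Matrix versions are known for the differential Painlev\'e equations \cite{KNS}, for $q$-$P_{\rm VI}$ \cite{Kaw2,Bob2}, and for difference equations with smaller symmetry groups \cite{Bob1}. Okounkov and Rains \cite{OR} and Rains \cite{Rai} describe discrete isomonodromy in any dimension through sheaves on noncommutative surfaces. We have not found explicit matrix equations for the three $E$-types in the literature.

In this paper we obtain such equations for all three types and all $n$. We multiply Boalch's spectral types by $n$ and replace one scalar eigenvalue by an \emph{arbitrary} $n\times n$ block $U$. Our main result, Theorem~\ref{thm:main}, says that the moduli space of these systems is birational to the space of pairs of $n\times n$ matrices up to conjugation. In these coordinates a Schlesinger transformation that shifts two eigenvalues of multiplicity $n$ is exactly the standard Painlev\'e equation, with a suitable order of the factors. We also express $U$ in the coordinates. Specializing $U$ gives systems of dimension $2n$. For $n=2$ these belong to the types
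\[
(222,222,2211),\qquad(44,2222,22211),\qquad(66,444,2222211)
\]
from Oshima's list. The proofs do not use computer algebra.

The method is to encode a Fuchsian system by a linear pencil of size $3n$ whose rank drops by $n$ at eight points of a plane cubic. Several ingredients come from earlier work. The passage to a matrix polynomial is the Mellin transform, used in this context by Arinkin and Borodin \cite{AB}. The description of the scalar dynamics by a moving plane cubic is due to \cite{KMNOY}. Pencils in block form, with a part left unchanged by Hecke modifications, appear in \cite{OR} for points of corank one. That a free block of exponents should be a commutator is familiar from the matrix Painlev\'e equations \cite{KNS}. Noncommutative fractional linear maps of the kind we meet were studied by Usnich \cite{Usn}.

Section~\ref{sec:prelim} extends the evolution equations of \cite{DST,DT1} to arbitrary rank and to residues that need not be diagonalizable; this step is elementary. Section~\ref{sec:red} contains the reductions, and Section~\ref{sec:concl} is a short summary.

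\section{Preliminaries}\label{sec:prelim}

\subsection{Fuchsian Systems}
We consider systems
\[
\frac{d\Psi}{dz}=A(z)\Psi,\qquad A(z)=\sum_i\frac{A_i}{z-z_i},\qquad A_i\in\Mat_m(\mathbb C),
\]
up to simultaneous conjugation of the residues. The \emph{spectral type} lists the multiplicities of the eigenvalues of each residue, including the one at infinity. A scalar added to a matrix stands for a multiple of the identity, and $\sim$ denotes conjugacy.

By a \emph{birational isomorphism} of two quotients we mean a bijection between the orbits in dense open subsets that is given by rational formulas in both directions.

\subsection{Schlesinger Transformations of Arbitrary Rank}
A Schlesinger transformation is a rational change $\bar\Psi=R(z)\Psi$ such that $\bar A=RAR^{-1}+R'R^{-1}$ is Fuchsian with the same poles. Fix two finite poles $z_\alpha\ne z_\beta$. For $i=\alpha,\beta$ take a block decomposition
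\begin{equation}\label{eq:dec}
A_i=B_i\Theta_iC_i+B_i'\Theta_i'C_i',\qquad \begin{bmatrix}C_i\\C_i'\end{bmatrix}=\begin{bmatrix}B_i&B_i'\end{bmatrix}^{-1},
\end{equation}
where $\Theta_\alpha$ and $\Theta_\beta$ are arbitrary square matrices of the same size. This size is the \emph{rank} of the transformation. Assume that $C_\alpha B_\beta$ is invertible, and put
\[
P=B_\beta(C_\alpha B_\beta)^{-1}C_\alpha,\quad Q=I-P,\quad
D_\alpha=\sum_{i\ne\alpha}\frac{z_\beta-z_\alpha}{z_i-z_\alpha}A_i,\quad
D_\beta=\sum_{i\ne\beta}\frac{z_\alpha-z_\beta}{z_i-z_\beta}A_i .
\]

\begin{theorem}\label{thm:rank}
The multiplier $R=Q+\frac{z-z_\beta}{z-z_\alpha}P$ defines a Schlesinger transformation. It has $\bar A_i=R(z_i)A_iR(z_i)^{-1}$ for $i\ne\alpha,\beta$, it fixes the residue at infinity, and
\begin{equation}\label{eq:res}
\bar A_\alpha=PA_\alpha P+QA_\alpha Q-P+PD_\alpha Q,\qquad
\bar A_\beta=PA_\beta P+QA_\beta Q+P+QD_\beta P.
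\end{equation}
Suppose that $\Theta_\alpha-1$ has no eigenvalue in common with $\Theta_\alpha'$, and that $\Theta_\beta+1$ has none in common with $\Theta'_\beta$. Define $Z_\alpha,Z_\beta$ by
\[
(\Theta_\alpha-1)Z_\alpha-Z_\alpha\Theta'_\alpha=C_\alpha D_\alpha B_\alpha',\qquad
Z_\beta(\Theta_\beta+1)-\Theta'_\beta Z_\beta=C'_\beta D_\beta B_\beta .
\]
Then the new residues have decompositions \eqref{eq:dec} with $\bar\Theta_\alpha=\Theta_\alpha-1$, $\bar\Theta_\beta=\Theta_\beta+1$, $\bar\Theta'_i=\Theta'_i$ and
\begin{alignat*}{4}
\bar B_\alpha&=B_\beta(C_\alpha B_\beta)^{-1},&\quad \bar B'_\alpha&=B'_\alpha-\bar B_\alpha Z_\alpha,&\quad \bar C'_\alpha&=C'_\alpha Q,&\quad \bar C_\alpha&=C_\alpha+Z_\alpha\bar C'_\alpha,\\
\bar C_\beta&=(C_\alpha B_\beta)^{-1}C_\alpha,& \bar C'_\beta&=C'_\beta-Z_\beta\bar C_\beta,& \bar B'_\beta&=QB'_\beta,& \bar B_\beta&=B_\beta+\bar B'_\beta Z_\beta .
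\end{alignat*}
\end{theorem}

\begin{proof}
With $\phi=(z-z_\beta)/(z-z_\alpha)$ we have
\[
\bar A=PAP+QAQ+\phi\,PAQ+\phi^{-1}QAP+(\phi'/\phi)P.
\]
There are no double poles, since $PA_\alpha Q=0=QA_\beta P$. Taking residues gives the formulas for all $\bar A_i$, as in \cite{DT1}. The basis $(\bar B_\alpha,B'_\alpha)$ has the dual basis $(C_\alpha,C'_\alpha Q)$, and the basis $(B_\beta,QB'_\beta)$ has the dual basis $(\bar C_\beta,C'_\beta)$. In these bases $\bar A_\alpha$ and $\bar A_\beta$ are
\[
\begin{bmatrix}\Theta_\alpha-1&C_\alpha D_\alpha B'_\alpha\\0&\Theta'_\alpha\end{bmatrix},\qquad
\begin{bmatrix}\Theta_\beta+1&0\\C'_\beta D_\beta B_\beta&\Theta'_\beta\end{bmatrix}.
\]
The unipotent changes of basis given by $Z_\alpha$ and $Z_\beta$ remove the off-diagonal blocks.
\end{proof}

For diagonal blocks the equations for $Z_\alpha,Z_\beta$ are solved entry by entry. Ranks one and two then give the evolution equations of \cite{DST} and \cite{DT1}, up to the normalization of eigenvectors.

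\section{Reductions to Matrix Difference Painlev\'e Equations}\label{sec:red}

\subsection{Model Equations}
In the following equations $f$ and $g$ are $n\times n$ matrices and the parameters are scalars. Parameters whose evolution is not given are constant.

\emph{Type $E_6^{(1)}$.} Let $\delta=c_1+\dots+c_8$, $\bar c_{5,6}=c_{5,6}+\delta$ and $\bar c_{7,8}=c_{7,8}-\delta$. The equation is
\begin{equation}\label{eq:E6}
(\bar f+g)(f+g)=\frac{\prod_{i=1}^4(g+c_i)}{(g-c_5)(g-c_6)},\qquad
(\bar f+g)(\bar f+\bar g)=\frac{\prod_{i=1}^4(\bar f-c_i)}{(\bar f+\bar c_7)(\bar f+\bar c_8)} .
\end{equation}

\emph{Type $E_7^{(1)}$.} Let $\delta=c_1+\dots+c_8$ and $\bar t=t-\delta$. The equation is
\begin{equation}\label{eq:E7}
\begin{aligned}
(\bar f+g-t-\bar t\,)\Big[\prod_{i=5}^8(g-c_i)\Big](f+g-2t)&=(\bar f+g)\Big[\prod_{i=1}^4(g-t+c_i)\Big](f+g),\\
(\bar f+g-t-\bar t\,)\Big[\prod_{i=5}^8(\bar f+c_i)\Big](\bar f+\bar g-2\bar t\,)&=(\bar f+g)\Big[\prod_{i=1}^4(\bar f-\bar t-c_i)\Big](\bar f+\bar g).
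\end{aligned}
\end{equation}

\emph{Type $E_8^{(1)}$.} Let $\delta=2\kappa_1+2\kappa_2-\sum c_i$, $\bar\kappa_1=\kappa_1-\delta$, $\bar\kappa_2=\kappa_2+\delta$ and $V(u)=\prod_{i=1}^8(u-c_i)$. The equation is
\begin{equation}\label{eq:E8}
\begin{aligned}
\sum_{T(T-\kappa_2)=g}\big(\bar f-T(T-\bar\kappa_1)\big)\,\frac{V(\kappa_2-T)}{2T-\kappa_2}\,\big(f-T(T-\kappa_1)\big)&=0,\\
\sum_{T(T-\bar\kappa_1)=\bar f}\big(g-T(T-\kappa_2)\big)\,\frac{V(\bar\kappa_1-T)}{2T-\bar\kappa_1}\,\big(\bar g-T(T-\bar\kappa_2)\big)&=0 .
\end{aligned}
\end{equation}
Each sum has two terms: a matrix root $T$ of $T(T-\kappa)=\cdots$ and the other root $\kappa-T$. For a polynomial $h$, the quotient $(h(T)-h(\kappa-T))/(2T-\kappa)$ is a polynomial in $T(T-\kappa)$. So the roots disappear when the sums are expanded.

For $n=1$, equations \eqref{eq:E6} and \eqref{eq:E7} are those of \cite{GRO}, which serve as the model examples in \cite{DT1}. Equation \eqref{eq:E8} is the usual form of d-$P(A_0^{(1)**})$; see \cite{KNY}.

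In each case the first equation has the shape
\[
\bar f\,e_1(g)\,f+\bar f\,e_2(g)+e_3(g)\,f+e_4(g)=0,
\]
with scalar rational functions $e_i$. For generic parameters $e_1e_4\ne e_2e_3$. Hence it defines a birational map $(f,g)\mapsto(\bar f,g)$ that commutes with conjugation. The same holds for the second equation and $(\bar f,g)\mapsto(\bar f,\bar g)$.

\subsection{Schlesinger Transformations}
Take $A(z)=A_1/z+A_2/(z-1)$ and $A_3=-A_1-A_2$. Let $\F$ be the set of triples whose residues are conjugate to block diagonal matrices with the following blocks:
\[
\begin{array}{c|c|c|c|c}
&m&A_1&A_2&A_3\\\hline
E_6^{(1)}&3n&a,\alpha_1,\alpha_2&b,\beta_1,\beta_2&\gamma_1,\gamma_2,U\\
E_7^{(1)}&4n&a,b,u_3,U&0,\theta_1,\theta_2,\theta_3&-u_1,-u_2\\
E_8^{(1)}&6n&a,b,u_4,u_5,u_6,U&0,\theta&-u_1,-u_2,-u_3
\end{array}
\]
The blocks in one cell have equal size, and all blocks except $U$ are scalar. The scalars are fixed and generic, except that $\theta=u_1+u_2+u_3$. This normalization can always be reached by a gauge transformation $z^c$. The block $U$ varies over all $n\times n$ matrices whose eigenvalues differ from $\gamma_1,\gamma_2$ in the first case, and from $a,b$ and the $u_j$ in the other two.

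Put $s_i=u_1+u_2-\theta_i$. The trace relation fixes $u_*=\frac1n\tr U$. In the three cases it equals
\begin{equation}\label{eq:fuchs}
-a-b-\sum_{i=1}^2(\alpha_i+\beta_i+\gamma_i),\qquad
-a-b+\sum_{i=1}^3(s_i-u_i),\qquad -a-b-\sum_{j=1}^6u_j .
\end{equation}
Let $\F_\kappa\subset\F$ be defined by $\rank(U-u_*-\kappa)\le1$.

\begin{lemma}\label{lem:irr}
The set $\F$ is irreducible, and so is $\F_\kappa$ for generic $\kappa$.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 1.2]{CB1}. Let $\mathbf d$ be a positive root of a quiver and $\zeta$ a parameter with $\zeta\cdot\mathbf d=0$. If $\mathbf d$ is not a sum of several positive roots orthogonal to $\zeta$, then the representations of dimension $\mathbf d$ of the deformed preprojective algebra with parameter $\zeta$ form an irreducible variety.

As in \cite{CB2}, encode a triple by a star-shaped quiver. Its legs carry the images of $A_i-\xi_1$, $(A_i-\xi_1)(A_i-\xi_2)$, and so on, where $\xi_1,\xi_2,\dots$ are the scalar eigenvalues of $A_i$. We get the affine Dynkin quiver with $n$ times its minimal imaginary root, and $U$ acts on the space at the extending vertex. Join a new vertex of dimension one to that vertex by $k$ arrows. The relation at the extending vertex then writes $U-u_*-\kappa$ as the product of an $n\times k$ matrix and a $k\times n$ matrix. So $\F$ (for $k=n$) and $\F_\kappa$ (for $k=1$) are images of open subsets of the representation variety.

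The dimension vector is a root. It lies in the fundamental region if $kn\ge2$, and it reflects to the minimal imaginary root if $kn=1$. It is indivisible, and $\zeta$ is generic subject to $\zeta\cdot\mathbf d=0$. So the quoted theorem applies.
\end{proof}

\subsubsection{The pencil}
We attach to a system a $3n\times3n$ pencil
\[
L(x,y)=yI+xL_1+L_0
\]
and eight points $p,q,p_1,\dots,p_6$ on a plane cubic $\Gamma$. Polynomials in $x,y$ are treated as homogeneous forms. At the point at infinity of slope $s$ they are evaluated by putting $x=1$, $y=s$ in the part of top degree. In particular $L=s+L_1$ there.

For $E_6^{(1)}$ put $L=y-(1-x)A_1+xA_2$ and $\Gamma(x,y)=x(x-1)$. The cubic consists of the lines $x=0$, $x=1$ and the line at infinity. On them $L$ equals $y-A_1$, $y+A_2$ and $s-A_3$. Put $p=(0,a)$ and $q=(1,-b)$. The points $p_j$ are $(0,\alpha_i)$, $(1,-\beta_i)$ and the slopes $\gamma_i$, for $i=1,2$.

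For $E_7^{(1)}$ and $E_8^{(1)}$ put $d=2$ and $d=3$ respectively, and $\Gamma(x,y)=y-x^d$. For $d=2$ the cubic also contains the line at infinity. The matrix $A_2$ has rank $3n$, so we can write $A_2=BC$ with $B$ of size $m\times3n$. Put
\[
S=-A_3,\qquad H(u)=I+C(u-S)^{-1}B,\qquad \chi(u)=\prod_{i=1}^d(u-u_i).
\]
Then $\chi H$ is a monic matrix polynomial of degree $d$, and its coefficient of $u^{d-1}$ is $CB-u_1-\dots-u_d$. For $d=3$ this coefficient vanishes, because $CB=\theta$. So we can define $L$ by
\[
L(u,u^d)=\chi(u)H(u).
\]
Put $p=(a,a^d)$ and $q=(b,b^d)$. The points $p_j$ are the points $(u_j,u_j^d)$, together with the slopes $s_1,s_2,s_3$ if $d=2$.

In all cases the only singular point of $\Gamma$ is the point $o$ at infinity of the $y$-axis, and $L(o)=I$. Call a pencil \emph{admissible} if at each of the eight points it has corank $n$ and $\det L|_\Gamma$ vanishes to order exactly $n$.

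\begin{lemma}\label{lem:pencil}
This construction is a bijection between conjugacy classes in $\F$ and conjugacy classes of admissible pencils. For $d=2,3$ the cokernels of $L(u,u^d)$ and $u-A_1$ are isomorphic away from the zeros of $\chi$.
\end{lemma}

\begin{proof}
The case $E_6^{(1)}$ is clear. Otherwise $H(u)$ and $u-A_1$ are the two Schur complements of
\[
\begin{bmatrix}u-S&B\\-C&I\end{bmatrix}.
\]
This gives the statement about cokernels, and also $\det L(u,u^d)=\chi^n\det(u-A_1)$. In an eigenbasis of $S$ we have $H=I+\sum_{i\le d}C_iB_i/(u-u_i)$, where each $C_i$ has $2n$ columns. So the corank of $L(u_i,u_i^d)$ is at least $n$, and the determinant shows that it equals $n$. For $d=2$ the matrix $L_1=CB-u_1-u_2$ is diagonalizable with eigenvalues $-s_i$. Thus $L$ is admissible.

Conversely, let $L$ be admissible. The residues of $L(u,u^d)/\chi$ have rank $2n$. They factor as $C_iB_i$, uniquely up to the centralizer of $S$, and this recovers $B$ and $C$. The matrix $CB$ is $\theta$ or $L_1+u_1+u_2$. It is invertible, so $A_2=BC$ has the required form. So does $A_1=S-BC$, by the statement about cokernels and the formula for the determinant.
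\end{proof}

\subsubsection{The transformation}
Let the rows of $w$ be a basis of left eigenvectors of $A_1$ for the eigenvalue $a$. Let the columns of $r$ be a basis of right eigenvectors for $b$; they belong to $A_2$ in type $E_6^{(1)}$ and to $A_1$ otherwise.

In type $E_6^{(1)}$ let $\psi$ be the transformation of rank $n$ from Theorem~\ref{thm:rank}, with $P=r(wr)^{-1}w$. In the other two types let $\psi$ have the multiplier
\[
R=I+N/z,\qquad N=r\nu w,\qquad \nu=(b+1-a)(wA_2r)^{-1}.
\]
Put $(\omega,\rho)=(w,r)$ in the first case and $(\omega,\rho)=(wB,Cr)$ otherwise. Then $\omega$ spans the left kernel of $L(p)$ and $\rho$ spans the kernel of $L(q)$. The map $\psi$ is defined when $\omega\rho$ is invertible. In types $E_7^{(1)}$ and $E_8^{(1)}$ we also exclude $a-1$ and $b+1$ as eigenvalues of $U$.

\begin{lemma}\label{lem:psi}
The map $\psi$ is a Schlesinger transformation with $\bar a=a-1$ and $\bar b=b+1$. It preserves the other scalar blocks and the conjugacy class of $U$. Its inverse is the transformation of the same kind with the roles of the two eigenvalues exchanged. The new pencil $\bar L$ satisfies
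\begin{equation}\label{eq:key}
\bar L(\bar p)\rho=0,\qquad\text{and}\qquad v\bar L=vL\ \text{ whenever }\ vL(x,y)\rho\equiv0 .
\end{equation}
\end{lemma}

\begin{proof}
In type $E_6^{(1)}$, Theorem~\ref{thm:rank} gives the shifts, as well as $\bar A_1r=(a-1)r$ and $w\bar A_2=(b+1)w$. So the reverse transformation has the same projector and the multiplier $R^{-1}$. If $vL\rho\equiv0$, then $vP=vA_1P=vA_2P=0$. Now \eqref{eq:res} gives $v\bar A_i=vA_i$.

In the other types $wr=0$, so $N^2=0$ and $R^{-1}=I-N/z$. The coefficient of $z^{-3}$ in $\bar A$ is $-NA_1N=0$. The coefficient of $z^{-2}$ is $(a-b-1)N+NA_2N=0$. So $\bar A$ is Fuchsian, with
\[
\bar S=S,\qquad \bar B=(I+N)B=B+r\nu\omega,\qquad \bar C=C(I-N)=C-\rho\nu w .
\]
From $\bar A_1=S-\bar B\bar C$ we get $\bar A_1r=(a-1)r$ and $w\bar A_1=(b+1)w$. Also $w\bar A_2r=wA_2r$. So the reverse transformation has the multiplier $R^{-1}$.

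The identity $u-S=(u-A_1)-BC$ gives
\[
C(u-S)^{-1}r=\frac{H\rho}{u-b},\qquad w(u-S)^{-1}B=\frac{\omega H}{u-a},\qquad w(u-S)^{-1}r=\frac{\omega H\rho}{(u-a)(u-b)} .
\]
With the projector $\Pi=\rho(\omega\rho)^{-1}\omega$ it follows that
\[
\bar H(u)=\Big(I-\Pi+\frac{u-b-1}{u-a}\,\Pi\Big)\,H(u)\,\Big(I-\Pi+\frac{u-a+1}{u-b}\,\Pi\Big).
\]
The outer factors are invertible away from $a,b,a-1,b+1$. Their determinants move the zeros of order $n$ from $a,b$ to $a-1,b+1$. By Lemma~\ref{lem:pencil} this proves the statement about the blocks. The same formula gives $\bar H(a-1)\rho=0$. Finally, $vL\rho\equiv0$ implies $v\Pi=0$ and $vH\Pi=0$, so $v\bar H=vH$.
\end{proof}

\subsection{The Coordinates}
Let the columns of $r_p$ be a basis of $\ker L(p)$. Then
\[
Lr_p=(y-y_p)r_p+(x-x_p)L_1r_p .
\]
We shall see that the following holds for a generic system. There is an $n\times3n$ matrix $v_p$ of rank $n$ with $v_pLr_p\equiv0$, unique up to a left factor. The rows of $v_p$ and $v_pL_1$ form a basis of the annihilator of $r_p$, which also contains the rows of $v_pL_0$. Therefore
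\begin{equation}\label{eq:XY}
v_pL(x,y)=(x-X)\,v_pL_1+(y-Y)\,v_p
\end{equation}
for a pair $(X,Y)$ of $n\times n$ matrices, defined up to simultaneous conjugation.

We think of $(X,Y)$ as a matrix point of the plane. Let $p^+$ and $q^+$ be the points obtained from $p$ and $q$ by replacing $a$ with $a+1$ and $b$ with $b+1$. Our coordinates are the slopes of the matrix point as seen from $p^+$ and $q$:
\begin{equation}\label{eq:FG}
F=(X-x_{p^+})^{-1}(Y-y_{p^+}),\qquad G=(X-x_q)^{-1}(Y-y_q).
\end{equation}
This change of variables is birational, since $X(G-F)=x_qG-x_{p^+}F+y_{p^+}-y_q$. The variables and parameters of the model equations are as follows.

\begin{itemize}
\item[$E_6^{(1)}$:] $(f,g)=(-F,G)$, $\ c_{1,2}=-\gamma_{1,2}$, $\ c_3=-u_*$, $\ c_4=a+b+1$, $\ c_{5,6}=-b-\alpha_{1,2}$, $\ c_{7,8}=-a-1-\beta_{1,2}$.
\item[$E_7^{(1)}$:] $(f,g)=(-F,G)$, $\ t=\frac{b-a-1}2$, $\ c_8=a+b+1$, $\ c_4=-\frac{c_8}2-u_*$, and $c_i=-\frac{c_8}2-u_i$, $\ c_{4+i}=s_i$ for $i=1,2,3$.
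\item[$E_8^{(1)}$:] $(f,g)=(F-\kappa_1^2,\,G-\kappa_2^2)$, $\ \kappa_1=-a-1$, $\ \kappa_2=-b$, $\ c_j=u_j$ for $j\le6$, $\ c_7=u_*$, $\ c_8=-a-b-1$.
\end{itemize}
By \eqref{eq:fuchs}, $\delta=-1$ in all three cases. The shift $(a,b)\mapsto(a-1,b+1)$ is then exactly the evolution of the parameters in the model equations.

\begin{theorem}\label{thm:main}
For each of the three types, each $n\ge1$ and generic scalar blocks, the following hold.
\begin{enumerate}[(i)]
\item The coordinates $(f,g)$ give a birational isomorphism from $\F/\GL_m$ to $\Mat_n^2/\GL_n$.
\item In these coordinates the Schlesinger transformation $\psi$ is given by \eqref{eq:E6}, \eqref{eq:E7} or \eqref{eq:E8}, respectively.
\item The free block is
\[
U\sim u_*+\Gamma(X,Y)^{-1}[X,Y],
\]
where $\Gamma(X,Y)$ is $X(X-1)$, $Y-X^2$ or $Y-X^3$, respectively. In particular, the matrix equation preserves the conjugacy class of $\Gamma(X,Y)^{-1}[X,Y]$.
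\end{enumerate}
\end{theorem}

The proof occupies the next three subsections.

\subsection{The Normal Form}
Repeat the construction with $q$ in place of $p$. This gives $r_q=\rho$, a matrix $v_q$ and a pair $(\bar X,\bar Y)$. Put
\[
\bar F=(\bar X-x_p)^{-1}(\bar Y-y_p),\qquad \bar G=(\bar X-x_{q^+})^{-1}(\bar Y-y_{q^+}).
\]
By \eqref{eq:key}, the new pencil $\bar L$ has $r_{\bar p}=r_q$, $v_{\bar p}=v_q$ and $v_q\bar L=v_qL$. Also $\bar p^{\,+}=p$ and $\bar q=q^+$. Hence $(\bar F,\bar G)$ \emph{are the coordinates \eqref{eq:FG} of the transformed system}. It remains to compare two constructions applied to one pencil $L$.

For a finite point $c$ and a matrix $Z$, write
\[
\varphi_c(Z)=(y-y_c)-(x-x_c)Z.
\]
Choose an $n\times3n$ matrix $v_0$ of rank $n$ with $v_0r_p=v_0r_q=0$. Normalize $r_p,r_q$ by $v_0L_1r_p=I=-v_0L_1r_q$. Then normalize $v_p,v_q$ by $v_pr_q=v_qr_p=I$. Evaluating \eqref{eq:XY} at $q$ and applying it to $r_q$ gives $v_pL_1r_q=-G$. In the same way $v_qL_1r_p=-\bar F$. So for any matrix $r'$ with $3n$ rows,
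\begin{equation}\label{eq:nf}
\begin{bmatrix}v_0\\v_p\\v_q\end{bmatrix}L\begin{bmatrix}r_p&r_q&r'\end{bmatrix}
=\begin{bmatrix}x-x_p&-(x-x_q)&\ell_0\\0&\varphi_q(G)&\ell_1\\\varphi_p(\bar F)&0&\ell_2\end{bmatrix},
\end{equation}
where the $\ell_i$ are matrices of linear forms. A different choice of $v_0$ conjugates $F,G,\bar F,\bar G$ simultaneously.

At each $p_j$ the first two block columns have rank $2n$, which is the rank of $L(p_j)$. Eliminating them gives
\begin{equation}\label{eq:Delta}
\ell_0+(x-x_q)\varphi_q(G)^{-1}\ell_1-(x-x_p)\varphi_p(\bar F)^{-1}\ell_2=0\qquad\text{at }p_1,\dots,p_6 .
\end{equation}

\begin{proposition}\label{prop:bir}
The constructions above and the map $\psi$ are defined on a dense open subset of $\F$. The pair $(\bar F,G)$ gives a birational isomorphism from $\F/\GL_m$ to $\Mat_n^2/\GL_n$.
\end{proposition}

\begin{proof}
\emph{The case $n=1$.} By B\'ezout's theorem, a cubic through the eight points that contains a component of $\Gamma$ is $\Gamma$ itself. Any other cubic through them meets $\Gamma$ in nine points, counted with multiplicity. So it misses the singular point $o$. It follows that the cubics through the eight points form a linear system of dimension exactly one. By Vieta's formulas and \eqref{eq:fuchs}, the ninth base point has the parameter $u_*$, so the nine base points are distinct. Since $\Gamma$ is smooth at them, Bertini's theorem shows that the generic member is smooth.

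Take a generic point $c$ of the plane. Let $E$ be the member through $c$, and let $\bar F$ and $G$ be the slopes of the lines $pc$ and $qc$. The $2\times2$ minors of the first two columns in \eqref{eq:nf} are three independent conics through the non-collinear points $p,q,c$. So they generate the ideal of these points. Hence the determinant of \eqref{eq:nf} maps the $9$-dimensional space of triples $(\ell_0,\ell_1,\ell_2)$ onto the $7$-dimensional space of cubic forms vanishing at $p,q,c$. Condition \eqref{eq:Delta} says that the determinant vanishes at the $p_j$, that is, it is a multiple of the equation of $E$. So the solutions of \eqref{eq:Delta} form a space of dimension $3$.

Choose a solution whose determinant defines $E$. Since $o\notin E$, we can make the coefficient of $y$ the identity by a left multiplication. The resulting pencil is admissible, because $E$ is smooth and transversal to $\Gamma$.

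On the line $qc$ the determinant equals $-(x-x_q)\varphi_p(\bar F)\ell_1$. So the common zero $(X,Y)$ of the second row is the third point of $E$ on that line. Likewise $(\bar X,\bar Y)$ is the third point of $E$ on the line $pc$. Passing from $c$ to either third point is a birational involution of the plane, so both points are generic. Together with the shape of \eqref{eq:nf}, this gives all the rank conditions used in defining the coordinates and the normal form.

It remains to check that $\omega r_q\ne0$. Otherwise the linear form $\omega Lr_q$ vanishes at the non-collinear points $p,q,o$, hence identically. Then $\omega$ is proportional to $v_q$, so $v_qL(p)=0$. This means $(\bar X,\bar Y)=p$, which is false.

\emph{General $n$.} All our requirements are open rank conditions, and they are compatible with direct sums. So they hold for a direct sum of $n$ generic scalar systems. By Lemma~\ref{lem:irr} they hold on a dense open subset of $\F$.

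Consider \eqref{eq:Delta} as $6n$ linear equations on a single column of $3n$ linear forms, that is, on $9n$ unknowns. These equations are independent for the direct sum, hence for generic $(\bar F,G)$. The solution space then has dimension $3n$. It contains the first $2n$ columns of \eqref{eq:nf}. Completing them to a basis gives a pencil of corank $n$ at the $p_j$. The remaining conditions hold by openness, so after a left multiplication this pencil is admissible and has the given pair $(\bar F,G)$.

Conversely, let $L$ be a generic admissible pencil. After multiplication by the left factor in \eqref{eq:nf}, its columns are $3n$ independent solutions, hence a basis. So $(\bar F,G)$ determines $L$ up to constant left and right factors. As $L(o)=I$, it determines $L$ up to conjugation. Lemma~\ref{lem:pencil} completes the proof.
\end{proof}

The proof also gives the Lax matrix: it is recovered from the coordinates by solving the linear system \eqref{eq:Delta}. By Lemmas~\ref{lem:irr} and~\ref{lem:psi}, the map $\psi$ is birational. So the image of a generic system is again generic.

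\subsection{Reduction to the Standard Form}
Choose $r'$ with $v_pr'=I$ and $v_pL_1r'=-F$. By \eqref{eq:XY} and \eqref{eq:FG},
\[
\ell_1=(y-Y)-(x-X)F=\varphi_{p^+}(F).
\]
Multiply \eqref{eq:Delta} on the left by $\varphi_p(\bar F)$. The terms with $\ell_0$ and $\ell_2$ become $\varphi_p(\bar F)\ell_0-(x-x_p)\ell_2$, which is a matrix of quadratic forms vanishing at $p$. Let $\Lambda$ be a linear combination of evaluations at $p_1,\dots,p_6$ that kills all quadratic forms vanishing at $p$. Then
\begin{equation}\label{eq:master}
\Lambda\Big(\varphi_p(\bar F)\,(x-x_q)\,\varphi_q(G)^{-1}\,\varphi_{p^+}(F)\Big)=0 .
\end{equation}
This single relation gives the first half of each model equation.

To evaluate it we use divided differences
\[
[\tau_1,\dots,\tau_k]\,h=\sum_j\frac{h(\tau_j)}{\pi'(\tau_j)},\qquad \pi(\tau)=\prod_j(\tau-\tau_j).
\]
The divided difference of $\tau^l$ is $0$ for $l<k-1$, is $1$ for $l=k-1$, and is $\sum\tau_j$ for $l=k$. We write $\pi_u,\pi_s,\pi_\gamma$ for the monic polynomials whose roots are the $u_j$, the $s_i$ and the $\gamma_i$. A quadratic form vanishing at $p$ is written $h=h_{02}y^2+h_{11}xy+h_{01}y+\cdots$, and $h_\infty(s)$ is its value at the slope $s$.

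A divided difference is the sum of the residues of $h/\pi$ at the $\tau_j$, so it can be computed from the other poles. For diagonalizable $Z$ and a scalar function $\varrho$, the residues of $(\tau-Z_1)\varrho(\tau)(\tau-Z)^{-1}(\tau-Z_2)$ at the eigenvalues of $Z$ add up to $(Z-Z_1)\varrho(Z)(Z-Z_2)$. Finally, we may replace $\bar F$ by $\pi(G)\bar F\pi(G)^{-1}$ for a polynomial $\pi$, since this does not change the class of $(\bar F,G)$.

\subsubsection{Type $E_6^{(1)}$}
Take
\[
\Lambda h=[\alpha_1,\alpha_2]\frac{(y+b+u_*)\,h(0,y)}{y-a}-[-\beta_1,-\beta_2]\,h(1,y)+[\gamma_1,\gamma_2]\,h_\infty(s).
\]
The three divided differences are
\[
h_{02}(\alpha_1+\alpha_2+a+b+u_*)+h_{01},\qquad -h_{02}(\beta_1+\beta_2)+h_{11}+h_{01},\qquad h_{02}(\gamma_1+\gamma_2)+h_{11}.
\]
So $\Lambda h=0$ by \eqref{eq:fuchs}. In \eqref{eq:master} the line $x=1$ contributes nothing, and we get
\[
[\alpha_1,\alpha_2]\,(y+b+u_*)(y-a-1)(y+b+G)^{-1}=[\gamma_1,\gamma_2]\,(s-\bar F)(s-G)^{-1}(s-F).
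\]
On each side the pole at infinity contributes $I$. Comparing the remaining residues gives
\[
\frac{(G-u_*)(G+a+b+1)}{(G+b+\alpha_1)(G+b+\alpha_2)}=(G-\bar F)\,\pi_\gamma(G)^{-1}(G-F).
\]
Multiply on the left by $\pi_\gamma(G)$ and conjugate $\bar F$ by this matrix. The result is the first equation in \eqref{eq:E6}.

\subsubsection{Type $E_7^{(1)}$}
Take
\[
\Lambda h=[u_1,u_2,u_3]\frac{h(u,u^2)}{u-a}-[s_1,s_2,s_3]\,(s-b-u_*)\,h_\infty(s).
\]
By \eqref{eq:fuchs}, both divided differences equal $h_{02}(a+u_1+u_2+u_3)+h_{11}$. Relation \eqref{eq:master} reads
\begin{multline*}
[u_1,u_2,u_3]\,(u-a-1)(u+a-\bar F)(u+b-G)^{-1}(u+a+1-F)\\
=[s_1,s_2,s_3]\,(s-b-u_*)(s-\bar F)(s-G)^{-1}(s-F).
\end{multline*}
Again the pole at infinity contributes $I$ on each side. Hence
\[
(G-\bar F-b+a)\,\frac{G-a-b-1}{\pi_u(G-b)}\,(G-F-b+a+1)=(G-\bar F)\,\frac{G-b-u_*}{\pi_s(G)}\,(G-F).
\]
Multiply on the left by $\pi_u(G-b)\pi_s(G)$ and conjugate $\bar F$ by this matrix. Since $2t=b-a-1$ and $t+\bar t=b-a$, the result is the first equation in \eqref{eq:E7}.

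\subsubsection{Type $E_8^{(1)}$}
Take
\[
\Lambda h=[u_1,\dots,u_6]\frac{(u+b+u_*)\,h(u,u^3)}{u-a}.
\]
Since $h(u,u^3)=h_{02}u^6+O(u^4)$, this equals $h_{02}(\sum u_j+a+b+u_*)=0$. On $\Gamma$ we have $\varphi_p(\bar F)=(u-a)\big(u(u-\bar\kappa_1)-\bar f\,\big)$, and similarly for the other two factors. So \eqref{eq:master} says that the residues at the $u_j$ of
\[
\frac{(u+b+u_*)(u-a-1)}{\pi_u(u)}\big(u(u-\bar\kappa_1)-\bar f\,\big)\big(u(u-\kappa_2)-g\big)^{-1}\big(u(u-\kappa_1)-f\big)
\]
add up to zero. This function is $O(u^{-2})$ at infinity. So its residues at the poles of the inverse factor also add up to zero.

Write $u(u-\kappa_2)-g=(u-T)(u-T')$, where $T'=\kappa_2-T=-b-T$. The poles at $T$ contribute
\[
\big(\bar f-T(T-\bar\kappa_1)\big)\,\frac{(T+b+u_*)(T-a-1)}{(2T-\kappa_2)\,\pi_u(T)}\,\big(f-T(T-\kappa_1)\big),
\]
and the poles at $T'$ contribute the same expression in $T'$. Now
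\[
\frac{(T+b+u_*)(T-a-1)}{\pi_u(T)}=\frac{(T'-c_7)(T'-c_8)}{\pi_u(T)}=\frac{V(T')}{\pi_u(T)\pi_u(T')} .
\]
The last denominator is a polynomial in $g$, and it is the same for both terms. Multiply on the left by it and conjugate $\bar f$ by it. The result is the first equation in \eqref{eq:E8}.

\subsubsection{The second half of the equations}
The normal form is symmetric in $p$ and $q$. Exchanging them exchanges $a$ with $b$ and replaces $(F,G,\bar F)$ by $(\bar G,\bar F,G)$. In type $E_6^{(1)}$ one also applies $(x,y)\mapsto(1-x,-y)$, which preserves slopes and exchanges the $\alpha_i$ with the $\beta_i$. Thus the relations just derived remain true after this substitution. In the variables $\bar f,g,\bar g$ they are the second equations in \eqref{eq:E6}, \eqref{eq:E7} and \eqref{eq:E8}, up to conjugation by a polynomial in $\bar f$.

By Proposition~\ref{prop:bir}, the pair $(\bar f,g)$ is a birational coordinate system. The first equation relates it birationally to $(f,g)$, which proves part (i) of Theorem~\ref{thm:main}. The two equations together prove part (ii).

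\subsection{The Free Block}
We now prove part (iii). By \eqref{eq:XY}, constant row and column operations bring $L$ to the form
\[
\begin{bmatrix}x-x_p&*&*\\y-y_p&*&*\\0&x-X&y-Y\end{bmatrix}.
\]
Take $y-y_p$ times the first row minus $x-x_p$ times the second. The result is $(0,k,k')$, where $k$ and $k'$ are matrices of quadratic forms vanishing at $p$:
\[
k=Ky^2+K_1xy+K_2y+\cdots,\qquad k'=K_3y^2+\cdots .
\]
The matrix $K$ is invertible because $L(o)$ is.

For a generic system $\Gamma(X,Y)$ is invertible. Then the row $(x-X,\,y-Y)$ has rank $n$ at every smooth point of $\Gamma$. On each component of $\Gamma\setminus\{o\}$ we choose a polynomial basis $(\xi,\eta)$ of its kernel and put $D=k\xi+k'\eta$. Away from $p$, the restriction of $L$ to the component is locally equivalent to $\operatorname{diag}(I,I,D)$. So the $n\times n$ matrix $D$ vanishes at $q$ and at the $p_j$. It also vanishes at $p$, since $k$ and $k'$ do.

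On the component that carries $U$ we shall find that $D$ is a constant invertible matrix, times the scalar polynomial vanishing at the marked points, times a monic linear factor $u-U'$. Away from the marked points the cokernel of $D$ is that of $u-U$, by Lemma~\ref{lem:pencil}. It has length $n$, and therefore $U'\sim U$.

On the line at infinity, when it belongs to $\Gamma$, take $(\xi,\eta)=(-s,I)$. Then
\begin{equation}\label{eq:Dinf}
D=-Ks^3+(K_3-K_1)s^2+\cdots .
\end{equation}

\emph{Types $E_7^{(1)}$ and $E_8^{(1)}$.} Put $W=Y-X^d$ and $h(u)=u^{d-1}+Xu^{d-2}+\dots+X^{d-1}$, so that $u^d-Y=(u-X)h-W$. A basis of the kernel on $y=x^d$ is
\[
\eta=W^{-1}(u-X),\qquad \xi=I-h\eta=-W^{-1}\big(u^d-Ju^{d-1}+\cdots\big),
\]
where $J=X-WXW^{-1}=[X,Y]W^{-1}$.

For $d=3$ we have $k=Ku^6+O(u^4)$ and $k'\eta=O(u^7)$. So $D=-KW^{-1}(u^9-Ju^8+\cdots)$. Dividing out the eight scalar roots gives $U'=J+u_*$.

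For $d=2$ the matrix \eqref{eq:Dinf} vanishes at $s_1,s_2,s_3$, so $K_3-K_1=K\sum s_i$. On the parabola,
\[
D=-KW^{-1}u^6+\big(KW^{-1}J+(K_3-K_1)W^{-1}\big)u^5+\cdots=-KW^{-1}\Big(u^6-\big(J+\textstyle\sum s_i\big)u^5+\cdots\Big).
\]
Dividing out the roots $a,b,u_1,u_2,u_3$ again gives $U'=J+u_*$. In both cases $J\sim W^{-1}[X,Y]$, as required.

\emph{Type $E_6^{(1)}$.} On the line $x=i$, for $i=0,1$, take $\xi=(X-i)^{-1}(y-Y)$ and $\eta=I$. Then $D$ is a cubic polynomial with leading coefficient $K(X-i)^{-1}$. It has three scalar roots, whose sums are $\sigma_0=a+\alpha_1+\alpha_2$ and $\sigma_1=-b-\beta_1-\beta_2$. Comparing the coefficients of $y^2$ gives
\[
iK_1+K_2+K_3(X-i)=K\big((X-i)^{-1}Y(X-i)-\sigma_i\big).
\]
At infinity $D=-K(s-\gamma_1)(s-\gamma_2)(s-U')$. So \eqref{eq:Dinf} gives $K_3-K_1=K(\gamma_1+\gamma_2+U')$. Subtracting the relation for $i=1$ from the one for $i=0$, we obtain
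\[
U'=u_*+X^{-1}YX-(X-1)^{-1}Y(X-1)=u_*+\big(X(X-1)\big)^{-1}[X,Y].
\]

The conjugacy class of $U$ is preserved by Lemma~\ref{lem:psi}. This completes the proof of Theorem~\ref{thm:main}.\qed

\medskip
For $n\ge2$ and $\kappa\ne0$, the block $U$ of a system in $\F_\kappa$ has the eigenvalue $u_*+\kappa$ with multiplicity $n-1$ and the simple eigenvalue $u_*-(n-1)\kappa$. The spectral types are
\begin{gather*}
(n,n,n;\ \ n,n,n;\ \ n,n,n-1,1),\qquad (2n,2n;\ \ n,n,n,n;\ \ n,n,n,n-1,1),\\
(3n,3n;\ \ 2n,2n,2n;\ \ n,n,n,n,n,n-1,1).
\end{gather*}
The number of accessory parameters is $m^2+2$ minus the sum of the squares of all multiplicities, which is $2n$ in each case. These loci are special, so we must check that Theorem~\ref{thm:main} applies to them.

\begin{corollary}
Let $n\ge2$ and let $\kappa$ be generic. The coordinates $(X,Y)$ identify a dense open subset of the $2n$-dimensional moduli space $\F_\kappa/\GL_m$ with an open subset of
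\[
\big\{(X,Y):\ \rank\big([X,Y]-\kappa\,\Gamma(X,Y)\big)=1\big\}\big/\GL_n .
\]
On it the Schlesinger transformation $\psi$ is given by \eqref{eq:E6}, \eqref{eq:E7} or \eqref{eq:E8}.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:irr} and Theorem~\ref{thm:main}(iii), it is enough to show that $\F_\kappa$ meets the open set on which the theorem was proved. That set contains the direct sums of $n$ generic scalar systems. These correspond to generic diagonal pairs $(X_0,Y_0)$.

Keep $X=X_0=\operatorname{diag}(x_1,\dots,x_n)$ and put $Y=Y_0+Z$, where $Z$ has zero diagonal. Let $\Phi=[X,Y]-\kappa\Gamma(X,Y)$, and impose the equations $\Phi_{ij}=\Phi_{jj}$ for $i\ne j$. They hold at $\kappa=0$, $Z=0$. There their derivative in $Z$ is the invertible map $Z_{ij}\mapsto(x_i-x_j)Z_{ij}$. By the implicit function theorem they have a small solution $Z$ for every small $\kappa$.

All rows of $\Phi$ are then equal, so $\rank\Phi\le1$. For $\kappa\ne0$ the rank is one, since $\tr\big(\Gamma(X,Y)^{-1}\Phi\big)=-n\kappa$. The values of $\kappa$ for which $\F_\kappa$ meets our open set form a constructible subset of $\mathbb C$. We have shown that it is infinite, so its complement is finite.
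\end{proof}

\section{Conclusion}\label{sec:concl}
The three difference Painlev\'e equations of type $E$ extend to matrix variables of any size, together with their Fuchsian Lax pairs. All three come from the one relation \eqref{eq:master}, evaluated on three concurrent lines, on a conic with a tangent line, and on a cuspidal cubic. The eigenvalue that becomes the block $U$ enters the equations only through its trace. The rest of $U$ is a first integral.

Our results are birational, assume generic scalar indices, and treat one translation direction for each type. We have not constructed the spaces of initial conditions for $n>1$. It would be interesting to do so in these coordinates and to compare them with the deformations of Hilbert schemes in \cite{Rai}.

\begin{thebibliography}{KMNOY}
\bibitem[AB]{AB} D.~Arinkin and A.~Borodin, \emph{Moduli spaces of d-connections and difference Painlev\'e equations}, Duke Math. J. \textbf{134} (2006).
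\bibitem[Boa]{Boa} P.~Boalch, \emph{Quivers and difference Painlev\'e equations}, arXiv:0706.2634.
\bibitem[Bob1]{Bob1} I.~Bobrova, \emph{Affine Weyl groups and non-Abelian discrete systems: an application to the $d$-Painlev\'e equations}, arXiv:2403.18463.
\bibitem[Bob2]{Bob2} I.~Bobrova, \emph{On a non-commutative sixth $q$-Painlev\'e system: from discrete system to surface theory}, arXiv:2507.22466.
\bibitem[CB1]{CB1} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.
\bibitem[CB2]{CB2} W.~Crawley-Boevey, \emph{On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero}, Duke Math. J. \textbf{118} (2003), 339--352.
\bibitem[DST]{DST} A.~Dzhamay, H.~Sakai and T.~Takenawa, \emph{Discrete Schlesinger transformations, their Hamiltonian formulation, and difference Painlev\'e equations}, arXiv:1302.2972.
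\bibitem[DT1]{DT1} A.~Dzhamay and T.~Takenawa, \emph{Geometric analysis of reductions from Schlesinger transformations to difference Painlev\'e equations}, arXiv:1408.3778.
\bibitem[DT2]{DT2} A.~Dzhamay and T.~Takenawa, \emph{On some applications of Sakai's geometric theory of discrete Painlev\'e equations}, arXiv:1804.10341.
\bibitem[GRO]{GRO} B.~Grammaticos, A.~Ramani and Y.~Ohta, \emph{A unified description of the asymmetric $q$-$P_{\rm V}$ and $d$-$P_{\rm IV}$ equations and their Schlesinger transformations}, J. Nonlinear Math. Phys. \textbf{10} (2003).
\bibitem[JM]{JM} M.~Jimbo and T.~Miwa, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II}, Physica D \textbf{2} (1981).
\bibitem[Kaw1]{Kaw1} H.~Kawakami, \emph{Four-dimensional Painlev\'e-type difference equations}, arXiv:1802.00116.
\bibitem[Kaw2]{Kaw2} H.~Kawakami, \emph{A $q$-analogue of the matrix sixth Painlev\'e system}, arXiv:2001.08114.
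\bibitem[KMNOY]{KMNOY} K.~Kajiwara, T.~Masuda, M.~Noumi, Y.~Ohta and Y.~Yamada, \emph{Point configurations, Cremona transformations and the elliptic difference Painlev\'e equation}, S\'emin. Congr. \textbf{14}, 169--198.
\bibitem[KNS]{KNS} H.~Kawakami, A.~Nakamura and H.~Sakai, \emph{Degeneration scheme of 4-dimensional Painlev\'e-type equations}, arXiv:1209.3836.
\bibitem[KNY]{KNY} K.~Kajiwara, M.~Noumi and Y.~Yamada, \emph{Geometric aspects of Painlev\'e equations}, J. Phys. A \textbf{50} (2017), 073001.
\bibitem[Mat1]{Mat1} T.~Matsumoto, \emph{Moduli space of rank three logarithmic connections on the projective line with three poles}, arXiv:2311.10071.
\bibitem[Mat2]{Mat2} T.~Matsumoto, \emph{Moduli spaces of logarithmic connections associated with difference Painlev\'e equations of type $E^{(1)}_n$}, arXiv:2610.29698.
\bibitem[OR]{OR} A.~Okounkov and E.~Rains, \emph{Noncommutative geometry and Painlev\'e equations}, arXiv:1404.5938.
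\bibitem[Rai]{Rai} E.~Rains, \emph{The birational geometry of noncommutative surfaces}, arXiv:1907.11301.
\bibitem[Sak1]{Sak1} H.~Sakai, \emph{Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations}, Comm. Math. Phys. \textbf{220} (2001), 165--229.
\bibitem[Sak2]{Sak2} H.~Sakai, \emph{Problem: discrete Painlev\'e equations and their Lax forms}, RIMS K\^oky\^uroku Bessatsu \textbf{B2} (2007).
\bibitem[Usn]{Usn} A.~Usnich, \emph{The action of the Cremona group on the non-commutative ring}, arXiv:0710.4561.
\end{thebibliography}

\end{document}
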